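\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\K}{{\cal K}}
\newcommand{\R}{{\cal R}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title{Brane World Cosmology with a Bulk Black Hole\\
--- Stability and Well-Posedness of Scalar Perturbations ---}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scalar perturbations are analyzed for a ${\mathbb Z}_2$-symmetric
Robertson-Walker brane bounding an $(n+2)$-dimensional vacuum spacetime,
for all $n\ge2$ and all values of the bulk mass, cosmological constant and
spatial curvature. The Einstein equations and the junction condition are
reduced to one wave equation coupled locally to one oscillator on the brane.
The energy of the wave equation outside a non-degenerate horizon is then
proved to be positive. It follows that Schwarzschild-de Sitter,
Schwarzschild-anti-de Sitter and topological black holes have no growing
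scalar mode in any dimension. For the first two families this had been proved
only up to six and four dimensions, respectively. The same argument gives a
necessary and sufficient condition for the mode stability of static branes.
Finally, for a moving brane with $\rho+p>0$, an energy estimate uniform in the
wave number $k$ is obtained when the squared sound speed is positive. For dust
the initial value problem is shown to be ill-posed, and its amplification
factor, exponential in $\sqrt{k}$, is determined up to a bounded factor.
\end{abstract}

\maketitle

\section{Introduction}

In brane-world models of the Randall-Sundrum type \cite{RS}, a homogeneous and
isotropic universe is a boundary that moves in a higher-dimensional vacuum
spacetime. This spacetime generically contains a black hole, whose mass $M$
enters the expansion law as dark radiation \cite{KrausIda}. Before such a model
is used to evolve inhomogeneities, one should know whether its bulk is stable
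and whether perturbations depend continuously on their initial data.

The framework for these questions was set up by Kodama, Ishibashi and Seto
\cite{KIS}, hereafter KIS. They wrote the bulk equations and the junction
condition in gauge-invariant form and reduced the tensor and vector sectors to
wave equations with simple boundary conditions. In the scalar sector their
reduction, which uses Mukohyama's master variable \cite{Mukohyama}, requires
$M=0$. It leads to a boundary condition of third order, which they call
non-local in time.

Both the bulk and the boundary problem have been studied further. Kodama and
Ishibashi found a scalar master equation for $M\neq0$ \cite{KI03} and proved the
stability of asymptotically flat Schwarzschild black holes in all dimensions
\cite{IK03}. With a cosmological constant $\Lambda$, their method settles the
tensor and vector sectors. In the scalar sector it covers all masses only in
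dimensions $n+2\le6$ for $\Lambda>0$ and $n+2=4$ for $\Lambda<0$
\cite{KI04,IK11}. Thus it does not cover the five-dimensional bulk of the
standard brane model. Beyond this range there are analytic results for
hyperbolic black holes with $M\le0$ \cite{BM}, numerical evidence up to eleven
dimensions \cite{KZ,Kimura}, and Kodama's theorem that no regular static scalar
perturbation exists \cite{Kodama04}.

As for the boundary problem with $M=0$, Deffayet showed that it is well-posed
for each fixed wave number \cite{Deffayet}. Cardoso, Hiramatsu, Koyama and
Seahra wrote it as a coupled system for the master variable and the density
contrast and integrated it numerically \cite{CHKS}. For $M\ne0$, quasinormal
modes have been studied for a static brane \cite{SCM}, and matching conditions
for moving shells in four dimensions have been given recently \cite{HLG}. We
know of no estimate for a cosmological brane that is uniform in the wave number,
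although such an estimate is needed to sum the modes.

Our results fall into three parts. First, we remove the restriction $M=0$ from
the scalar reduction of KIS, for arbitrary brane motion. Second, we prove that
the bulk energy is positive for all dimensions, masses, horizon curvatures and
values of $\Lambda$, provided the horizon is non-degenerate. This settles the
scalar-sector cases left open in \cite{KI04,IK11} for neutral maximally
symmetric black holes with such a horizon, and yields an exact stability
criterion for static branes. Third, we determine the behavior of the coupled
system at large wave number. It is well-posed uniformly when the brane matter
has a positive squared sound speed, and ill-posed for dust, even though each
mode separately is well-posed. The third result appears to be new also for
$M=0$.

Section \ref{sec:bulk} introduces the master variable, and Section
\ref{sec:junction} expresses the junction condition through it. Stability is
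treated in Section \ref{sec:stability} and the initial value problem in Section
\ref{sec:ivp}. Section \ref{sec:discussion} discusses the scope of the results.
Three longer arguments are placed in appendices.

\section{Bulk Perturbation Equations}
\label{sec:bulk}

\subsection{Background spacetime}

We follow the notation of KIS. The bulk metric is
\begin{equation}
d\bar s^2=g_{ab}dy^ady^b+r^2d\sigma_n^2 ,\qquad n\ge2,
\label{metric}
\end{equation}
where $d\sigma_n^2$ is the metric of a space $\K^n$ with constant curvature
$K=0,\pm1$, and
\begin{equation}
g_{ab}dy^ady^b=-Udt^2+\frac{dr^2}{U},\qquad
U=K-\frac{2M}{r^{n-1}}-\lambda r^2,\qquad \lambda=\frac{2\Lambda}{n(n+1)} .
\end{equation}
Let $D_a$ be the covariant derivative of $g_{ab}$, $\square=D^aD_a$ and
$r_a=D_ar$. A prime denotes $d/dr$. Then
\begin{equation}
r^ar_a=U,\qquad D_ar_b=\tfrac12U'g_{ab},\qquad {}^2\!R=-U'' .
\end{equation}
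These relations, and all covariant formulas below, hold across horizons.

We consider a scalar harmonic with eigenvalue $k^2>0$ and $m\equiv k^2-nK>0$.
The excluded modes carry no dynamical degree of freedom in the bulk \cite{KI03}.
Define
\begin{equation}
H=k^2-nU+\frac n2rU'=m+\frac{n(n+1)M}{r^{n-1}},\qquad
\nu=\frac{rH'}{H}=-(n-1)\Big(1-\frac mH\Big).
\label{H}
\end{equation}
Differentiation gives
\begin{equation}
H'=\frac n2(rU''-U'),\qquad H''=-\frac nrH',\qquad U'''=-\frac{2H'}{r^2}.
\label{Hid}
\end{equation}
We work in a region where $H>0$. This is automatic if $M\ge0$, and on any
compact region if $k$ is large. It also holds outside a horizon $r_h$ with
$U'(r_h)>0$ when $M<0$, since then $H(r_h)>k^2$ and $H'>0$.

\subsection{Gauge-invariant perturbation equations}

A scalar perturbation is described by the gauge invariants $F_{ab}$ and $F$ of
KIS. In the longitudinal gauge they are the harmonic coefficients of
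$\delta g_{ab}$ and $\delta r/r$. Put
\begin{equation}
\phi=nr^{n-2}F,\qquad Z_{ab}=r^{n-2}\big[F_{ab}+(n-2)Fg_{ab}\big],\qquad
j_a=2rD_aF-F_{ab}r^b .
\end{equation}
The vacuum equations (Sections II\,C\,3 and IV\,B\,3 of KIS) are
\begin{gather}
Z^a_a=0,\qquad D^bZ_{ab}=D_a\phi ,
\label{div}\\
\delta_0(\bar G_{ab}+\Lambda g_{ab})
+\frac{k^2}{2r^2}\Big[F_{ab}-\big\{F^c_c+2(n-1)F\big\}g_{ab}\Big]=0 .
\label{Eab}
\end{gather}
Here $\delta_0$ is the variation within the class \eqref{metric} under
$\delta_0g_{ab}=F_{ab}$, $\delta_0r=rF$. It collects the terms independent of
$k$. The remaining component of the Einstein equations follows from the Bianchi
identity.

\subsection{Master variable}

We take as the master variable
\begin{equation}
\psi=\frac{nr^{n-1}}{k^2}\big(2HF-nr^aj_a\big).
\label{psi}
\end{equation}
Appendix \ref{app:master} shows that \eqref{psi} maps the solutions of
\eqref{div} and \eqref{Eab} one-to-one onto the solutions of
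\begin{equation}
D^a(wD_a\psi)=wW\psi,\qquad w=\frac{1}{r^{n-2}H^2},\qquad
W=\frac{k^2}{r^2}\Big(1+\frac{2\nu}{n}\Big).
\label{master}
\end{equation}
The inverse map is
\begin{equation}
2H\phi=nr^aD_a\psi+\frac{k^2}{r}\psi,\qquad
HZ_{ab}=\Big(D_aD_b-\frac12g_{ab}\square\Big)(r\psi),
\label{rec}
\end{equation}
and every solution satisfies
\begin{equation}
D_a\psi=nr^{n-2}j_a=2rD_a\phi-(n-2)\phi\,r_a-nZ_{ab}r^b .
\label{grad}
\end{equation}
With the first of \eqref{rec}, the master equation can also be written as
\begin{equation}
\square(r\psi)-U'\psi=2\Big(1+\frac{2\nu}{n}\Big)H\phi .
\label{master2}
\end{equation}

The master equation itself is known. The function $r^{1-n/2}\psi/H$ is the
variable of \cite{KI03}, which extends that of Zerilli and Moncrief
\cite{Moncrief}, and for $K=0$ the form \eqref{master} appears in \cite{He}. We
include a covariant derivation because everything that follows depends on the
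relation \eqref{grad}.

\section{Junction Condition}
\label{sec:junction}

\subsection{Unperturbed brane motion}

The brane is a curve $r=a(\tau)$ in the orbit space, with proper time $\tau$,
unit tangent $u^a$ and unit normal $n^a$ directed into the bulk. A dot denotes
$d/d\tau$, and $\parallel$, $\perp$ denote components along $u^a$, $n^a$. Let
$\rho$ and $p$ be the total density and pressure of the brane, tension included,
and $\kappa^2$ the bulk gravitational constant. We set
\begin{equation}
b=-\frac{\kappa^2}{2n}\rho,\qquad s=\frac{\kappa^2}{2}(\rho+p).
\end{equation}
The unperturbed junction condition with ${\mathbb Z}_2$ symmetry gives
\begin{equation}
r^a=ab\,n^a-\dot a\,u^a,\qquad u^cD_cu^a=(b+s)n^a,\qquad u^cD_cn^a=(b+s)u^a .
\label{frame}
\end{equation}
In particular $U=a^2b^2-\dot a^2$ and $\dot b=s\dot a/a$.

\subsection{Perturbation of the junction condition}

The brane variables are the comoving density perturbation $\rho\Delta$, the
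velocity $V$, the anisotropic stress $\pi_T$, the displacement $Y_\perp$, and
the comoving pressure perturbation $\Pi=\Gamma+c_s^2\rho\Delta$, where $\Gamma$
is the entropy perturbation. For any $M$, three of the four junction conditions
in Section III\,C\,3 of KIS read
\begin{gather}
D_\perp F+\frac{\dot a}{a}F_{\perp\parallel}-\frac b2F_{\perp\perp}
+\frac{\dot a}{a}\dot Y_\perp
+\Big(\frac{k^2}{na^2}+\frac{U'}{2a}-b^2\Big)Y_\perp
=-\frac{\kappa^2}{2n}\rho\Delta+\frac{s\dot a}{k}V,
\label{J1}\\
\frac12F_{\perp\parallel}+a\Big(\frac{Y_\perp}{a}\Big)^{\!\cdot}=\frac{sa}{k}V,
\label{J2}\\
2k^2Y_\perp=\kappa^2a^2\pi_T .
\label{J3}
\end{gather}
The fourth fixes the pressure. By the momentum constraint, the surface stress
tensor computed from the extrinsic curvature is conserved. Hence, once
\eqref{J1}--\eqref{J3} hold, the pressure condition is equivalent to momentum
conservation for the brane matter. For $s\neq0$ this is the Euler equation
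\begin{equation}
\frac1k(aV)^{\cdot}=-\frac12F_{\parallel\parallel}+(b+s)Y_\perp
+\frac{\kappa^2}{2s}\Big(\Pi-\frac{(n-1)m}{nk^2}\pi_T\Big).
\label{J4}
\end{equation}

\subsection{Expression in terms of the master variable}

Subtract $\dot a/a$ times \eqref{J2} from \eqref{J1}. By \eqref{frame} and
\eqref{H}, the result is
\[
\frac{j_\perp}{2a}+\frac{H}{na^2}Y_\perp=-\frac{\kappa^2}{2n}\rho\Delta .
\]
With \eqref{grad} and \eqref{J3} it becomes
\begin{equation}
aD_\perp\psi=N,\qquad
N\equiv-\kappa^2a^n\Big(\rho\Delta+\frac{H}{k^2}\pi_T\Big).
\label{BC}
\end{equation}
Next we project \eqref{rec} on the frame $(u,n)$, using \eqref{frame} and
\eqref{master2}:
\begin{align}
a^{n-2}HF_{\perp\parallel}&=\dot N-as\dot\psi,
\label{Fpp}\\
a^{n-2}HF_{\parallel\parallel}&=a\ddot\psi+2\dot a\dot\psi-(b+s)N
+(n-1+\nu)\Big(bN-\dot a\dot\psi+\frac{k^2}{na}\psi\Big).
\label{Fuu}
\end{align}
Introduce the coefficients
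\begin{equation}
A=\frac{1}{a^{n-2}Hs},\qquad B_0=\frac{(n-2+\nu)b-s}{a^{n-2}H},\qquad
\mu=\frac{n-1}{n}mk^2 .
\end{equation}
Since $n-1+\nu=(n-1)m/H$, equations \eqref{J2} and \eqref{Fuu} take the form
\begin{equation}
\frac{2a}{k}V=A\dot N-\frac{\dot\psi}{a^{n-3}H}
+\frac{\kappa^2a}{k^2s}(a\pi_T)^{\cdot},\qquad
F_{\parallel\parallel}=\Big(\frac{\dot\psi}{a^{n-3}H}\Big)^{\!\cdot}
+B_0N+\frac{\mu w}{a}\psi .
\label{V}
\end{equation}
When these are inserted in \eqref{J4}, all derivatives of $\psi$ cancel:
\begin{equation}
(A\dot N)^{\cdot}+B_0N+\frac{\mu w}{a}\psi=\frac{\kappa^2}{s}\Pi
-\frac{\kappa^2}{k^2}\bigg\{\Big[\frac as(a\pi_T)^{\cdot}\Big]^{\cdot}
+\Big[\frac{(n-1)m}{ns}-(b+s)a^2\Big]\pi_T\bigg\}.
\label{osc0}
\end{equation}
Each step is reversible. Therefore {\em for any $M$ and any brane motion with
$s\neq0$, the scalar perturbation equations of the brane world are equivalent to
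\eqref{master}, \eqref{BC} and \eqref{osc0}}, with $Y_\perp$ and $V$ given by
\eqref{J3} and \eqref{V}.

From here on we assume $\pi_T=0$ and $\Pi=c^2\rho\Delta$ for a given function
$c^2(\tau)$. This covers adiabatic perturbations of a perfect fluid
($c^2=c_s^2$) and a canonical scalar field ($c^2=1$). Then \eqref{osc0} is
\begin{equation}
(A\dot N)^{\cdot}+BN+\frac{\mu w}{a}\psi=0,\qquad B=B_0+\frac{c^2}{a^ns},
\label{osc}
\end{equation}
and the three equations follow from the single action
\begin{equation}
S=-\frac\mu2\int d^2y\sqrt{-g}\,w\big[(D\psi)^2+W\psi^2\big]
+\int d\tau\Big[\frac A2\dot N^2-\frac B2N^2-\frac{\mu w}{a}N\psi\Big].
\end{equation}
For $M=0$ one has $\psi=m\Omega/r$, where $\Omega$ is the variable of KIS, and
eliminating $N$ returns their non-local boundary condition. If in addition $n=3$
and $K=0$, \eqref{BC} and \eqref{osc} correspond to the system of \cite{CHKS}.

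For a pure-tension brane, $s\equiv0$ and $\delta T^\mu_\nu=0$. Then \eqref{BC}
is the Neumann condition
\begin{equation}
D_\perp\psi=0 .
\label{Neumann}
\end{equation}
It implies \eqref{J2} through \eqref{Fpp}, and the pressure condition through
the momentum constraint. Thus it is the whole junction condition.

\section{Stability}
\label{sec:stability}

In this section $r_h$ is a zero of $U$ with $U'(r_h)>0$, and $r_h<r<r_c\le\infty$
is the adjoining region with $U>0$. We assume
\begin{equation}
k^2>2(n-1)K .
\label{kcond}
\end{equation}
This excludes no further mode, because on $S^n$ one has $k^2=l(l+n-1)\ge2(n+1)$
for $l\ge2$.

The obstacle to proving stability is that $W$ can be negative near the horizon
when $n\ge3$. A classical way to handle an indefinite potential, which goes back
to Jacobi, is to divide by a static solution without zeros; see \cite{Kimura}
for its numerical use for black holes. We show that such a solution always
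exists, although it is not known in closed form.

\subsection{Static solution}

The point $r_h$ is a regular singular point of $(wU\psi')'=wW\psi$ with both
exponents zero. Let $\psi_0$ be the solution analytic there with
$\psi_0(r_h)=1$. In this subsection $\phi$ and $Z_{ab}$ refer to $\psi_0$. By
\eqref{rec},
\begin{equation}
Z_{ab}=\zeta\,(2r_ar_b-Ug_{ab}),\qquad \zeta\equiv\frac{(r\psi_0)''}{2H} .
\end{equation}
Equations \eqref{rec}, \eqref{div}, \eqref{grad} and \eqref{master2} become, in
this order,
\begin{align}
2H\phi&=nU\psi_0'+k^2\psi_0/r,\label{S1}\\
(U^2\zeta)'&=U\phi',\label{S2}\\
\psi_0'&=2r\phi'-(n-2)\phi-nU\zeta,\label{S3}\\
rU'\psi_0'&=2H\big[(1+2\nu/n)\phi-U\zeta\big].\label{S4}
\end{align}

Insert \eqref{S3} in $2H\zeta=r\psi_0''+2\psi_0'$ and use \eqref{S2} in the form
$(U\zeta)'=\phi'-U'\zeta$. This gives
\[
2H\zeta=2r^2\phi''+2(4-n)r\phi'-2(n-2)\phi+n(rU'-2U)\zeta .
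\]
By \eqref{H}, $n(rU'-2U)=2(H-k^2)$. Hence $M$, $\lambda$ and $K$ all drop out:
\begin{equation}
r^{n-2}\big(r^{4-n}\phi'\big)'=(n-2)\phi+k^2\zeta .
\label{S5}
\end{equation}

At the horizon, \eqref{S1} gives $\phi>0$. Also, by \eqref{H},
\[
H\Big(1+\frac{2\nu}{n}\Big)=k^2-2(n-1)K-\frac{n-2}{2}\,rU'\qquad(r=r_h),
\]
so that \eqref{S3} and \eqref{S4} yield
\begin{equation}
r^2U'\phi'=\big[k^2-2(n-1)K\big]\phi\qquad(r=r_h).
\end{equation}
Thus $\phi'(r_h)>0$ by \eqref{kcond}.

Suppose that $\phi'$ had a first zero $r_1<r_c$. On $(r_h,r_1)$ we would have
$\phi>0$, and also $U^2\zeta=\int_{r_h}^rU\phi'dr>0$ by \eqref{S2}. Then
\eqref{S5} makes $r^{4-n}\phi'$ increase from its positive value at $r_h$, which
is a contradiction. Hence $\phi'$, $\phi$ and $\zeta$ are positive throughout.
At a first zero of $\psi_0$ we would have $\psi_0'\le0$, and \eqref{S1} would
give $\phi\le0$. We conclude that
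\begin{equation}
\psi_0>0,\qquad\phi>0,\qquad\phi'>0,\qquad\zeta>0\qquad(r_h<r<r_c).
\label{positive}
\end{equation}
The sign of $U'$ was used only at $r_h$, so the argument passes through the
maximum of $U$ when $\lambda>0$.

The closest earlier result is that of Kodama \cite{Kodama04}, in whose static
equations the combination $k^2-2(n-1)K$ also occurs. He excludes static
solutions that satisfy boundary conditions at both ends. What is needed for the
dynamics is the positivity \eqref{positive} of the master variable itself.

\subsection{Bulk black hole}

Because $\psi_0$ has no zero, every function $f(r)$ satisfies
\begin{equation}
w\big(U|f'|^2+W|f|^2\big)=wU\psi_0^2\Big|\Big(\frac{f}{\psi_0}\Big)'\Big|^2
+\Big(wU\frac{\psi_0'}{\psi_0}|f|^2\Big)' .
\label{ground}
\end{equation}
For data of compact support, the conserved energy of \eqref{master} is therefore
\begin{equation}
\frac12\int_{r_h}^{r_c}w\bigg[\frac{|\partial_t\psi|^2}{U}
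+U\psi_0^2\Big|\partial_r\frac{\psi}{\psi_0}\Big|^2\bigg]dr ,
\label{energy}
\end{equation}
which is positive unless the data vanish. This is the stability criterion of
\cite{IK03,KI04}.

We can also exclude growing modes directly. Let $\psi=e^{\sigma t}f(r)$ with
$\Real\sigma>0$ be regular on the future horizon, so that
$f\sim(r-r_h)^{\sigma/U'(r_h)}$. Multiplying \eqref{master} by $\bar f$,
integrating up to $R$ and using \eqref{ground}, we find
\begin{gather}
\sigma^2I_1+I_2=wU\bar f\Big(f'-\frac{\psi_0'}{\psi_0}f\Big)\Big|_{R},
\label{modeid}\\
I_1=\int_{r_h}^R\frac wU|f|^2dr,\qquad
I_2=\int_{r_h}^RwU\psi_0^2\Big|\Big(\frac f{\psi_0}\Big)'\Big|^2dr .\nonumber
\end{gather}
By \eqref{rec}, the amplitude of $F$ for this mode is
$F_f=\frac12wH\,(Uf'+k^2f/nr)$. Hence the right-hand side of \eqref{modeid}
equals
\[
\frac2H\Big(\bar fF_f-\frac{F_{\psi_0}}{\psi_0}|f|^2\Big),
\]
where $F_{\psi_0}/\psi_0>0$ by \eqref{positive}. Multiplication by $\bar\sigma$
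and passage to the real part give
\begin{equation}
|\sigma|\,(\Real\sigma)\,I_1\le\frac2H|fF_f|\,\Big|_{R}.
\label{modeineq}
\end{equation}

The right-hand side tends to zero as $R\to r_c$ under the usual boundary
conditions. For $\lambda>0$, regularity on the future cosmological horizon makes
$f$ and $Uf'$ vanish at $r_c$. For $\lambda=0$, the outgoing solution decays
exponentially. For $\lambda<0$ we require $F_f\to0$, which is the condition that
the conformal boundary metric is not perturbed \cite{MP,He}. In this case
$r=\infty$ is a regular singular point with exponents $r^0$ and $r^{n-3}$. For
$n=2$ all solutions are bounded. For $n\ge3$ an unbounded solution has
$f'\sim r^{n-4}$, and its $F_f$ tends to a non-zero constant. So $F_f\to0$
implies that $f$ is bounded, and again $fF_f\to0$.

In each case \eqref{modeineq} forces $f=0$. We have thus proved that {\em for
every $n\ge2$ and all $K$, $\lambda$ and $M$ admitting a non-degenerate black
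hole horizon, scalar perturbations of the exterior have positive energy and no
exponentially growing mode}. The corresponding statement for tensor and vector
perturbations of maximally symmetric black holes is proved in \cite{KI04,IK11}.
Hence these black holes are mode stable in all dimensions $n+2\ge4$.

\subsection{Static brane}

Now let the bulk $r_h<r<a$ end on a static brane with $a<r_c$. Then
$D_\perp=-\sqrt U\partial_r$ and $\partial_\tau=U^{-1/2}\partial_t$. The bulk
will enter only through the number
\begin{equation}
\R_0=\sqrt U\,\frac{\psi_0'}{\psi_0}\Big|_{r=a}.
\end{equation}
Assume first $s>0$, so that $A>0$. Put $R=a$ in \eqref{modeid}, use \eqref{BC},
and add $\sqrt U\bar N/\mu$ times \eqref{osc}. For a mode with $\Real\sigma>0$
this gives
\begin{equation}
\sigma^2\Big(I_1+\frac{A|N|^2}{\mu\sqrt U}\Big)+I_2
+\sqrt U\Big[w\R_0|f|^2+\frac{2w}{a}\Real(\bar fN)+\frac B\mu|N|^2\Big]_{r=a}=0 .
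\end{equation}
If the quadratic form in brackets is non-negative, $\sigma^2$ is real and
non-positive, which is impossible. The form is non-negative exactly when
\begin{equation}
\R_0>0\quad\text{and}\quad a^2B\R_0\ge\mu w .
\label{criterion}
\end{equation}

For the converse take $\sigma$ real and positive. By \eqref{modeid} the solution
regular at the horizon has $f(a)\ne0$. So $\R(\sigma)=\sqrt Uf'/f|_a$ is
continuous for $\sigma\ge0$, with $\R(0)=\R_0$, and
\[
w\sqrt U\,[\R(\sigma)-\R_0]\,f(a)^2=\sigma^2I_1+I_2 .
\]
For $\sigma\ge1$ the right-hand side is at least a positive constant times
$\sigma f(a)^2$, by the trace inequality on a fixed interval ending at $a$.
Hence $\R(\sigma)\to\infty$ as $\sigma\to\infty$. A mode exists when
\[
\big(A\sigma^2/U+B\big)\R(\sigma)=\mu w/a^2 .
\]
The left-hand side tends to $+\infty$. If \eqref{criterion} fails, it lies below
the right-hand side either at $\sigma=0$ or at a zero of $\R$, so there is a root
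$\sigma>0$.

Thus {\em a static brane with $s>0$ has no growing mode with eigenvalue $k^2$ if
and only if \eqref{criterion} holds}. For a pure-tension brane the mode condition
is $\R(\sigma)=0$, and the same argument gives the criterion $\R_0\ge0$.

The last case includes the Einstein static brane studied in \cite{SCM}, with
$K=1$ and $a^{n-1}=(n+1)M$. Appendix \ref{app:static} shows that {\em its modes
with $l\ge2$ and $k^2\ge n(n-1)$ are stable for all $\lambda$, while each mode
with $l\ge2$ and $k^2<n(n-1)$ is unstable if $-\lambda a^2$ is large enough}. In
a five-dimensional bulk all scalar modes with $l\ge2$ are therefore stable. In
six or more dimensions the quadrupole can grow.

\section{Initial Value Problem}
\label{sec:ivp}

\subsection{Equations at large wave number}

We return to an arbitrary smooth brane motion, with $s>0$ and any $M$. By
labeling null rays with the proper time at which they meet the brane, we bring
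the orbit metric near the brane to the form $r^2h^2(-d\tau^2+dy^2)$. The brane is
at $y=0$, where $h=1/a$. Fix any region
\[
0\le\tau\le T,\qquad 0\le y\le L-\tau\qquad(L>T)
\]
on which these coordinates and the background are regular. From now on $k$ is
sufficiently large, and $C$ denotes positive constants independent of $k$.

In terms of $\chi=\sqrt{\mu w}\,\psi$ and $Q=\sqrt A\,N$, which we take real,
equations \eqref{master}, \eqref{BC} and \eqref{osc} are
\begin{gather}
{\cal L}\chi\equiv\chi_{\tau\tau}-\chi_{yy}+(k^2h^2+q)\chi=0,
\label{W1}\\
\chi_y=\beta\chi+k\alpha Q,\qquad
\ddot Q+\Big(\frac{c^2k^2}{a^2}+q_0\Big)Q+k\alpha\chi=0\qquad(y=0),
\label{W2}
\end{gather}
where
\begin{gather*}
\alpha=\sqrt{\frac{(n-1)sm}{nHa^2}},\qquad \beta=\partial_y\ln\sqrt w,\\
q=h^2\Big(\frac{2k^2\nu}{n}+r^2\frac{\square\sqrt w}{\sqrt w}\Big),\qquad
q_0=\frac{B_0}{A}+\frac{c^2(H-k^2)}{a^2}-\frac{\partial_\tau^2\sqrt A}{\sqrt A}.
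\end{gather*}
Since $H-k^2$ does not depend on $k$, these four coefficients and their
derivatives are bounded uniformly in $k$.

For fixed $k$, integration of $\chi_\tau\pm\chi_y$ along characteristics turns
the system into linear Volterra equations. So, as in \cite{Deffayet}, there is a
unique solution. It is of class $C^2$ if the data are smooth and satisfy the
first of \eqref{W2} and its $\tau$-derivative at $\tau=y=0$. To control its
dependence on $k$ we use the norm and the trace inequality
\begin{equation}
\|\chi\|^2=\int_0^{L-\tau}\big(\chi_\tau^2+\chi_y^2+k^2\chi^2\big)dy,\qquad
|\chi(\tau,0)|\le Ck^{-1/2}\|\chi\| .
\label{trace}
\end{equation}

\subsection{Positive sound speed}

Let $c^2>0$ on $[0,T]$, and consider
\begin{equation}
{\cal E}=\int_0^{L-\tau}\big[\chi_\tau^2+\chi_y^2+(k^2h^2+q)\chi^2\big]dy
+\dot Q^2+\Big(\frac{c^2k^2}{a^2}+q_0\Big)Q^2
+\big[\beta\chi^2+2k\alpha Q\chi\big]_{y=0}.
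\label{E}
\end{equation}
By \eqref{trace}, the last bracket is at most $Ck^{-1/2}(\|\chi\|^2+k^2Q^2)$ in
absolute value. So ${\cal E}$ is uniformly equivalent to
$\|\chi\|^2+\dot Q^2+k^2Q^2$.

In $\dot{\cal E}$, the flux $-2\chi_y\chi_\tau$ at $y=0$ cancels against the
brane terms by \eqref{W2}. The contribution at $y=L-\tau$ is
$-(\chi_\tau-\chi_y)^2-(k^2h^2+q)\chi^2\le0$. In the remaining terms the
derivative acts on a coefficient, and each of them is bounded by $C{\cal E}$.
Gronwall's inequality then gives
\begin{equation}
\big[\|\chi\|^2+\dot Q^2+k^2Q^2\big](\tau)\le
C\big[\|\chi\|^2+\dot Q^2+k^2Q^2\big](0),\qquad0\le\tau\le T .
\label{wellposed}
\end{equation}
For a pure-tension brane the same proof applies with $Q$ omitted.

The estimate can be multiplied by any power of $k$ and summed over the harmonics.
Thus {\em for $c^2>0$, and for a pure-tension brane, the problem is well-posed
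uniformly in $k$, with no loss of derivatives along $\K^n$}.

\subsection{Dust}

If $c^2\equiv0$, nothing in \eqref{E} controls the coupling term. The mechanism
is simple. A density perturbation carries a boundary layer
$\chi\simeq-a\alpha Qe^{-ky/a}$, whose reaction in \eqref{W2} gives
$\ddot Q\simeq ka\alpha^2Q$. This suggests the definitions
\begin{equation}
\gamma=\sqrt{\frac{(n-1)\kappa^2(\rho+p)}{2na}},\qquad
J(\tau)=\int_0^\tau\gamma\,d\tau,\qquad
{\cal A}=\|\chi\|+|\dot Q|+\sqrt k\,|Q| .
\end{equation}
In Appendix \ref{app:dust} we prove that {\em for dust every solution obeys}
\begin{equation}
{\cal A}(\tau)\le Ce^{\sqrt kJ(\tau)}{\cal A}(0),
\label{upper}
\end{equation}
{\em and for each large $k$ there is a non-zero solution with}
\begin{equation}
\sqrt k\,|Q(\tau)|\ge C^{-1}e^{\sqrt kJ(\tau)}{\cal A}(0),\qquad0\le\tau\le T .
\label{lower}
\end{equation}

The data in \eqref{lower} are explicit, with $Q(0)=1$ and each derivative bounded
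by a power of $k$. Moreover $Q$ is proportional to the gauge-invariant density
contrast. Hence no Sobolev norm of the data, of however high an order, bounds any
Sobolev norm of the density contrast at a later time. The problem is ill-posed in
the sense of Hadamard.

The two bounds also identify the regularity that is needed. If the harmonic
coefficients of the data fall off as $e^{-\delta\sqrt k}$, which corresponds to
the Gevrey class of order two, the mode sum converges while $J(\tau)<\delta$. For
suitable such data it diverges once $J(\tau)>\delta$.

As a check, take $n=2$ and $\kappa^2=8\pi G$. The squared growth rate is then
$k\gamma^2=2\pi G(\rho+p)k/a$, the familiar value for a cold Newtonian sheet
\cite{Toomre}. The bounds show that the bulk curvature, the bulk mass and the
motion of the brane change the resulting amplification only by a factor bounded
in $k$.

\section{Discussion}
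\label{sec:discussion}

We have extended the scalar reduction of KIS to a bulk of arbitrary mass and used
it to study stability and well-posedness. Both applications rest on the relation
\eqref{grad}. On the brane it turns the junction condition into a Neumann
condition sourced by one oscillator. In the bulk it leads to \eqref{S5}, which
contains none of the black hole parameters and for that reason gives a single
proof for all of them.

The stability proof uses $\K^n$ only through \eqref{kcond}. The scalar equations
are the same for any Einstein horizon with Ricci curvature $(n-1)K$ \cite{KI03},
so the proof applies to all its modes that satisfy \eqref{kcond}. The threshold
cannot be lowered. For $K=1$, as the two horizons merge, $r^2W$ tends uniformly
to $k^2-2(n-1)$. If $n<k^2<2(n-1)$, the integral of the left-hand side of
\eqref{ground} with $f=1$ is then negative.

The two brane instabilities found here are of different kinds. That of the
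Einstein static brane in six or more dimensions affects finitely many multipoles.
That of dust occurs at arbitrarily short wavelengths and for any bulk mass. It
has no counterpart in the linear theory without extra dimensions, where the
growth of dust perturbations is independent of $k$. Any positive $c^2$ restores
well-posedness, so cold matter on a brane should be modeled with a small pressure
or a short-distance cutoff. Shells without ${\mathbb Z}_2$ symmetry have in
addition a free transverse displacement, which \eqref{J3} removes here; see
\cite{PSP} for their instability.

Our stability results assert positivity of the energy and absence of growing
modes. They do not assert decay or nonlinear stability, and they do not concern
the homogeneous and dipole modes of a brane. We have not treated degenerate
horizons, bulk matter, or the initial value problem when $\rho+p$ is negative or
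changes sign. It would be interesting to know whether \eqref{S2} and \eqref{S5}
have analogues for charged black holes, where instabilities are known for
$\Lambda>0$ in high dimensions \cite{IK11}.

\appendix

\section{Scalar Master Variable}
\label{app:master}

For an arbitrary metric of the form \eqref{metric}, define
\begin{equation}
{\cal M}=\tfrac12r^{n-1}\big(K-\lambda r^2-r^ar_a\big),\qquad
S_{ab}=D_aD_br-\Big[\frac{(n-1){\cal M}}{r^n}-\lambda r\Big]g_{ab}.
\end{equation}
Then $D_a{\cal M}=-r^{n-1}S_{ab}r^b$ identically. By Appendix A of KIS, the
tensor ${\cal G}_{ab}=\bar G_{ab}+\Lambda g_{ab}$ satisfies
${\cal G}_{ab}-{\cal G}^c_cg_{ab}=-(n/r)S_{ab}$. In the background ${\cal M}=M$
and $S_{ab}=0$. Hence, when $Z^a_a=0$, \eqref{Eab} is equivalent to
\begin{equation}
E_{ab}\equiv2\delta_0S_{ab}-\frac{k^2}{nr^{n-1}}\big(Z_{ab}+\phi g_{ab}\big)=0 .
\end{equation}

We first evaluate $E_{ab}r^b$. With $\psi$ defined by \eqref{psi},
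\[
\delta_0{\cal M}=\tfrac12r^{n-1}\big[(rU'-2U)F-r^aj_a\big]
=\frac{k^2}{2n^2}(\psi-2r\phi).
\]
The second equality in \eqref{grad} is just the definition of $j_a$. Therefore
\begin{equation}
r^{n-1}E_{ab}r^b=-2D_a\delta_0{\cal M}-\frac{k^2}{n}\big(Z_{ab}r^b+\phi r_a\big)
=-\frac{k^2}{n^2}\big(D_a\psi-nr^{n-2}j_a\big).
\label{A1}
\end{equation}

Next we evaluate the traceless part. Let $\cong$ denote equality of symmetric
traceless parts, and put $z_{ab}=r^{2-n}Z_{ab}$, $v_a=z_{ab}r^b$ and
$d_a=D^bz_{ab}$. A symmetric traceless tensor in two dimensions obeys
\[
D_cz_{ab}-D_az_{cb}=g_{bc}d_a-g_{ab}d_c,\qquad 2r_av_b\cong Uz_{ab}.
\]
Using the first identity and $j_a=2rD_aF+(n-2)Fr_a-v_a$, we obtain
\begin{align*}
2\delta_0S_{ab}&\cong2D_aD_b(rF)-r^c(D_aF_{cb}+D_bF_{ca}-D_cF_{ab})-U'F_{ab}\\
&\cong2rD_aD_bF+2nr_aD_bF-D_av_b+r_ad_b-\tfrac12U'z_{ab}\\
&\cong D_aj_b+r_a(nD_bF+d_b)-\tfrac12U'z_{ab}.
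\end{align*}
The second equation of \eqref{div} states that $nD_bF+d_b=(nj_b+2v_b)/r$. So,
under \eqref{div},
\begin{equation}
nr^{n-1}E_{ab}\cong\frac nrD_a(r^nj_b)-HZ_{ab}.
\label{A2}
\end{equation}
If \eqref{grad} holds, the first term on the right is $\cong D_aD_b(r\psi)$.

We need two more identities. Let $\psi$ be any function and let $\phi$, $Z_{ab}$
be given by \eqref{rec}. Put $\Omega=r\psi$ and $P=r^aD_a\Omega-\frac12U'\Omega$.
Then $2\phi=\Omega/r^2+nP/(rH)$, and by \eqref{Hid}
\[
\Theta\equiv\frac rw\big[D^a(wD_a\psi)-wW\psi\big]
=\square\Omega-\frac{n+2\nu}{r}P-\Big(U''+\frac H{r^2}\Big)\Omega .
\]
From $D_aP=r^bD_aD_b\Omega-\frac12U''\Omega r_a$ and
$D^bD_aD_b\Omega=D_a\square\Omega-\frac12U''D_a\Omega$ we get
\begin{align*}
HZ_{ab}r^b&=D_aP+\tfrac12(U''\Omega-\square\Omega)r_a,\\
2H^2D^bZ_{ab}&=D_a(H\square\Omega)-U''D_a(H\Omega)-2H'D_aP .
\end{align*}
With \eqref{Hid}, these give
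\begin{equation}
D_a\psi-nr^{n-2}j_a=-\frac{n\Theta}{2H}\,r_a,\qquad
2H^2\big(D^bZ_{ab}-D_a\phi\big)=D_a(H\Theta).
\label{A3}
\end{equation}

Suppose now that \eqref{div} and \eqref{Eab} hold. Then \eqref{A1} gives
\eqref{grad}, which turns \eqref{psi} into the first of \eqref{rec}, and
\eqref{A2} gives the second. Since $r_a\ne0$ on a dense set, the first of
\eqref{A3} yields $\Theta=0$, which is \eqref{master}.

Conversely, let $\Theta=0$ and define $\phi$, $Z_{ab}$ by \eqref{rec}. Then
\eqref{A3} gives \eqref{grad} and \eqref{div}, and hence also \eqref{psi}. By
\eqref{A2}, $E_{ab}$ is proportional to $g_{ab}$, and by \eqref{A1} it
annihilates $r^b$. Therefore $E_{ab}=0$.

\section{Einstein Static Brane}
\label{app:static}

Let $K=1$, $M>0$ and $a^{n-1}=(n+1)M$. By \eqref{H}, $H(a)=k^2$ and
$\nu(a)=-n(n-1)/k^2$. On $(r_h,a]$ we have $rU'\ge2U$, and $\nu$ is increasing.
We must find the sign of $\psi_0'(a)$.

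For $n=2$ we have $W>0$, and $(wU\psi_0')'=wW\psi_0$ gives $\psi_0'(a)>0$. Let
$n\ge3$ and suppose $\psi_0'(a)\le0$. The function $W$ changes sign at most once,
from negative to positive, and $wU\psi_0'$ vanishes at $r_h$. Hence $\psi_0'\le0$
on all of $(r_h,a]$.

Put $\theta=U\zeta/\phi$, which is non-negative and vanishes at $r_h$. Equation
\eqref{S3} gives $2r\phi'/\phi\le n-2+n\theta$. As long as $\theta\le1$,
\eqref{S2} then implies
\begin{align*}
2r\theta'&=(1-\theta)\frac{2r\phi'}{\phi}-\frac{2rU'}{U}\theta\\
&\le(1-\theta)(n-2+n\theta)-4\theta=(1+\theta)(n-2-n\theta).
\end{align*}
By comparison, $\theta<1-2/n$ on $[r_h,a]$. On the other hand, \eqref{S4} at
$r=a$ gives $\theta(a)\ge1-2(n-1)/k^2$. These are compatible only if
$k^2<n(n-1)$. Thus $\R_0>0$ whenever $k^2\ge n(n-1)$.

For the opposite case, integrate \eqref{ground} with $f=1$. An explicit
antiderivative of $wW$ gives
\begin{equation}
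w\sqrt U\,\R_0\big|_{a}\le\int_{r_h}^awW\,dr
=\frac{k^2}{n^2(n^2-1)M}\Big[\frac{1+\nu}{H}\Big]_{r_h}^{a}.
\end{equation}
As $\lambda\to-\infty$ at fixed $M$, $r_h\to0$ and the contribution of the lower
limit vanishes. The upper limit contributes with the sign of $1-n(n-1)/k^2$. So
$\R_0<0$ for large $-\lambda a^2$ if $k^2<n(n-1)$. For $l=2$ this inequality
reads $2(n+1)<n(n-1)$, that is, $n\ge4$.

\section{Amplification Factor for Dust}
\label{app:dust}

We separate the boundary layer by writing
\begin{equation}
\chi=X+Q\eta,\qquad \eta=-\frac{k\alpha}{k/a+\beta}\,e^{-ky/a}.
\end{equation}
Since $\eta_y-\beta\eta=k\alpha$ at $y=0$ and $a\alpha^2=\gamma^2+O(k^{-2})$,
equations \eqref{W1} and \eqref{W2} with $c^2=0$ become
\begin{gather}
{\cal L}X=-\ddot Q\eta-2\dot Q\eta_\tau-Q{\cal L}\eta,\qquad
(X_y-\beta X)|_{y=0}=0,
\label{C1}\\
\ddot Q=\big[k\gamma^2+O(1)\big]Q-k\alpha X|_{y=0}.
\label{C2}
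\end{gather}
Each of $\eta$, $\eta_\tau$, $\eta_{\tau\tau}$ is $e^{-ky/a}$ times a polynomial
in $ky$ with bounded coefficients, so its $L^2(dy)$ norm is $O(k^{-1/2})$.
Further,
\[
{\cal L}\eta=\eta_{\tau\tau}+\big[k^2(h^2-a^{-2})+q\big]\eta ,\qquad
|h^2-a^{-2}|\le Cy ,
\]
so the $L^2$ norm of ${\cal L}\eta$ is $O(k^{1/2})$.

Define
\[
\xi_\pm=\dot Q\pm\sqrt k\gamma Q,\qquad
\varepsilon^2=\int_0^{L-\tau}\big[X_\tau^2+X_y^2+(k^2h^2+q)X^2\big]dy
+\beta X^2|_{y=0}.
\]
By \eqref{trace}, $\varepsilon$ is uniformly equivalent to $\|X\|$. Because
$\|Q\eta\|\le C(\sqrt k|Q|+|\dot Q|)$, the amplitude ${\cal A}$ is uniformly
equivalent to $|\xi_+|+|\xi_-|+\varepsilon$.

The last term of \eqref{C2} is at most $C\sqrt k\,\varepsilon$ in absolute value.
Consequently the source in \eqref{C1} has $L^2$ norm at most
$C(|\xi_+|+|\xi_-|+\varepsilon)$. Equation \eqref{C2}, and the energy identity
for \eqref{C1} obtained as in Section \ref{sec:ivp}, now give a constant $C_1$
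such that
\begin{equation}
\big|\dot\xi_\pm\mp\sqrt k\gamma\xi_\pm\big|
\le C_1\big(|\xi_+|+|\xi_-|+\sqrt k\,\varepsilon\big),\qquad
\dot\varepsilon\le C_1\big(|\xi_+|+|\xi_-|+\varepsilon\big).
\label{C3}
\end{equation}
Where $\varepsilon$ or $|\xi_\pm|$ vanishes, its derivative is understood as an
upper Dini derivative.

Put $C_2=3C_1/\min\gamma$, $C_3=(2+C_2)C_1$ and $G=|\xi_-|+C_2\varepsilon$. Then
$2C_1\varepsilon\le\frac23\gamma G$, and \eqref{C3} implies
\[
\big(|\xi_+|+G\big)^{\cdot}\le\big(\sqrt k\gamma+C_3\big)\big(|\xi_+|+G\big).
\]
Integration gives \eqref{upper}. As long as $\xi_+>0$, \eqref{C3} also implies
\begin{align*}
(\xi_+-G)^{\cdot}&\ge\sqrt k\gamma\big(\xi_+-\tfrac23G\big)-C_3(\xi_++G)\\
&=\big(\sqrt k\gamma-C_3\big)(\xi_+-G)+\big(\tfrac13\sqrt k\gamma-2C_3\big)G .
\end{align*}
The last term is non-negative for large $k$. Hence the condition $\xi_+>G$ is
preserved, and
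\begin{equation}
2\sqrt k\gamma Q=\xi_+-\xi_-\ge\xi_+-G
\ge e^{\sqrt kJ(\tau)-C_3\tau}\,(\xi_+-G)\big|_{\tau=0}.
\end{equation}
This proves \eqref{lower} for all data in the open cone $G<\xi_+/2$. An explicit
member is $X=X_\tau=0$, $Q=1$, $\dot Q=\sqrt k\gamma$ at $\tau=0$. It has $G=0$
and satisfies the two corner conditions of Section \ref{sec:ivp}.

\end{document}
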